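# The magnetic ground state determines a leafless quantum graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rueckriemen asked whether a quantum graph can be reconstructed from its Bloch spectrum, and proved that planar 3-connected graphs can. We prove that every graph without leaves can, with no assumption on edge lengths, connectivity or electric potential. The lowest eigenvalue at arbitrarily small magnetic fluxes is enough. We also determine exactly which leafless graphs of first Betti number at least two allow a generic potential to be recovered. The geometric ingredient is a Torelli theorem without connectivity hypotheses: the lengths of the shortest closed walks in the homology classes determine a leafless metric graph.

## 1. Introduction

Let Γ be a compact connected metric graph with first Betti number g ≥ 1. Loops and multiple edges are allowed. A *cycle* is an embedded circle, and a *bridge* is an edge lying on no cycle. Sharing an edge generates an equivalence relation on cycles, and the union of an equivalence class is a *block*. The *core* of Γ is what remains after removing all pendant trees. Thus Γ is leafless exactly when it equals its core.

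For real q ∈ L²(Γ) and θ ∈ H¹(Γ,ℝ), consider the operator (−i d/dx + A)² + q with Kirchhoff vertex conditions, where the magnetic potential A has fluxes θ. The *Bloch spectrum* is the map sending θ to the spectrum of this operator. Let λ₁(θ) be the lowest eigenvalue.

We say that (Γ,q) and (Γ′,q′) have *the same magnetic ground state* if there is an isomorphism Φ: H₁(Γ,ℤ) → H₁(Γ′,ℤ) such that

$$\lambda_1'(\theta)=\lambda_1(\theta\circ\Phi)\quad\text{for all }\theta\text{ near }0 .$$

Bloch isospectrality asks the same of every eigenvalue and every θ. Throughout, primes refer to the second graph.

### Previous results

For q = 0, a single spectrum determines Γ when the edge lengths are rationally independent [GS, KN], but not in general [vB, GS]. Rueckriemen [R] asked whether the Bloch spectrum determines Γ without such an assumption. For q = 0 he showed that it determines the Albanese torus, the block structure and planarity, and that it determines planar 3-connected graphs. Combined with the Torelli theorem of Caporaso and Viviani [CV], his result distinguishes 3-connected graphs from one another. The Albanese torus cannot give the general case, since it sees neither bridges, nor Whitney flips, nor the individual lengths in a two-edge cut. For closed orientable surfaces, magnetic ground states determine the volume and conformal class [CPS].

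Kurasov's magnetic boundary control method [K1, K2] recovers potentials on classes of graphs with cycles, under non-resonance conditions. Its data are flux-dependent Titchmarsh–Weyl functions at contact vertices, rather than eigenvalues alone. Recovering a potential from Bloch eigenvalues is the graph version of the problem of Eskin, Ralston and Trubowitz [ERT]. For discrete operators, generic uniqueness is known on particular lattices [Ka, S].

### New results

**Theorem 1.** *If (Γ,q) and (Γ′,q′) have the same magnetic ground state, there is an isometry between their cores that induces Φ up to a sign on each block. If Γ is leafless, so is Γ′. In particular, the Bloch spectrum determines every leafless metric graph.*

This is sharp: every leafless graph is the core of two non-isometric Bloch isospectral graphs with q = 0 (Section 4).

**Theorem 2.** *Let Γ be leafless with g ≥ 2, and take as vertices its points of degree at least 3.*

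*(a) Suppose Γ has no loops and at least three vertices, and q is non-resonant in the sense of Section 6. Then every (Γ′,q′) with the same magnetic ground state is the image of (Γ,q) under an isometry. Non-resonant potentials form a dense G_δ in L²(Γ). Every potential becomes non-resonant after adding almost any edgewise constant function.*

*(b) For every other Γ and a residual set of q, infinitely many pairwise non-isometric potentials have the same entire Bloch spectrum as q.*

For arbitrary potentials, resonant or not, Theorem 4 below gives a complete set of invariants.

For h ∈ H₁(Γ,ℤ), let ℓ(h) be the least length of a closed walk in the class h.

**Theorem 3.** *If an isomorphism Φ: H₁(Γ,ℤ) → H₁(Γ′,ℤ) satisfies ℓ′∘Φ = ℓ, there is an isometry between the cores that induces Φ up to a sign on each block.*

The classical rigidity theorem [CM] uses the lengths of all free homotopy classes. The idea of extracting ℓ from spectral data is Rueckriemen's, who obtained it from all the eigenvalues through the trace formula.

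## 2. From the ground state to closed walks

### 2.1 Standard facts

Fix a vertex set V, allowing vertices of degree 2. Let E be the edge set and l_e the edge lengths. For an orientation b of an edge e, solve −∂²f + qf = λf along b with initial data (1,0) and (0,1). Denote the terminal values of these solutions by c_b(λ) and s_e(λ); the second does not depend on the orientation. Put

$$a_v=\sum_{b\text{ starting at }v}\frac{c_b}{s_e},\qquad w_e=s_e^2\,a_ua_v\quad(e=uv),\qquad z_b=e^{i\int_bA}.$$

Define a V×V matrix M and its determinant D by

$$M_{uv}(\lambda,z)=a_u\,\mathbf 1_{u=v}-\sum_{b:\,u\to v}\frac{z_b}{s_e},\qquad D=\det M .$$

We use the following known facts.

**(F1)** [PT, K2] The functions s_e and c_b are entire of order 1/2. The zeros μ₁ < μ₂ < … of s_e are simple, and are the Dirichlet eigenvalues of e. At these zeros $c_bc_{\bar b}=1$, where $\bar b$ is the reverse of b. The function −c_b/s_e is Herglotz. For λ = −κ² and κ → ∞,

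$$s_e\sim e^{\kappa l_e}/2\kappa,\qquad c_b/s_e=\kappa+o(1).$$

Hence a_v has simple, real, interlacing zeros and poles, and its poles are exactly the zeros of the s_e at v. It is determined by its poles, residues and asymptotics.

**(F2)** [D, K2] The function D·∏s_e is entire in λ. Its zeros are the eigenvalues, with multiplicity.

**(F3)** [PT] On an oriented edge b put k_n = log|c_b(μ_n)|. The map q ↦ ((μ_n),(k_n)) is a homeomorphism from real L² onto the product of the space of Dirichlet spectra with the Hilbert space {Σn²k_n² < ∞}.

**(F4)** [K2] The eigenvalue λ₁(0) is simple and has a strictly positive eigenfunction ψ.

By (F4), λ₁(0) lies below the Dirichlet eigenvalues of all edges, and λ₁ is analytic near 0. Substituting f = ψφ turns the quadratic form into

$$\lambda_1(0)\|f\|^2+\int\psi^2\,|(\partial+iA)\varphi|^2 .$$

So λ₁(θ) > λ₁(0) for small θ ≠ 0.

### 2.2 The ground state determines D

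That irreducibility lets one band determine a Bloch variety is a familiar principle [Ku]; see [FL] for generic irreducibility results. We need a statement with no genericity.

Let K be the field of meromorphic functions of λ ∈ ℂ. By gauge invariance, D belongs to the group ring K[H₁(Γ,ℤ)].

**Lemma 2.1.** *The germ of λ₁ at 0 determines D up to a nonzero factor in K.*

*Proof.* Put z_b = 1 on a spanning tree, and let z_j = exp(iθ_j), 1 ≤ j ≤ g, be the variables on the other edges. The *width* of a Laurent polynomial in z_j is its top exponent minus its bottom exponent. The polynomial D is nonzero by (F1), and has width at most 2 in each variable.

Let I be the set of Q ∈ K[z₁^{±1},…,z_g^{±1}] for which the meromorphic germ Q(λ₁(θ),e^{iθ}) vanishes. It is a prime ideal, it contains D, and it depends only on the germ of λ₁.

We claim that no nonzero element of I has width at most 1 in some z_j. Suppose Q₀ + Q₁z_j ∈ I, with Q₀ and Q₁ free of z_j. On the θ_j-axis, λ₁ − λ₁(0) vanishes to a finite order that is at least 2. So for (λ,(θ_i)_{i≠j}) in some nonempty open subset of ℂ^g, the equation λ₁(θ) = λ has two distinct small solutions θ_j. Then Q₀ and Q₁ vanish on that open set, hence identically.

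In any factorization of D, one factor lies in I and so has width 2 in every variable. The other factor is then a unit. Thus D is irreducible.

For Q ∈ I, division in z₁ gives Q₀Q = Q₁D + Q₂, where Q₀ ≠ 0 is free of z₁ and Q₂ has width at most 1 in z₁. Since Q₂ ∈ I, it vanishes, and so D divides Q. Hence I = (D).

This determines D up to a factor in K and a monomial. The symmetry D(λ,z) = D(λ,z⁻¹) fixes the monomial. ∎

### 2.3 Expansion at negative energy

Let λ = −κ² with κ large, and put t_e = −½ log w_e. By (F1),

$$t_e=t_e^0+o(1),\qquad t^0_e=-\kappa l_e+\log\frac{2}{\sqrt{\deg u\,\deg v}}\quad(e=uv).$$

We have D = det(1−T)·∏a_v, where $T_{uv}=\sum_{b:u\to v}z_be^{t_e}$. Expanding the logarithm gives

$$-\log\det(1-T)=\sum_hZ_h(t)\,e^{i\theta(h)},\qquad Z_h(t)=\sum_{\gamma}\frac{e^{t(\gamma)}}{n(\gamma)} .$$

Here γ runs over the closed edge walks in the class h with a chosen starting point, n(γ) is the number of steps, and t(γ) is the sum of t_e over the steps.

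If two graphs have the same magnetic ground state, Lemma 2.1 shows that their logarithms differ by a function of κ alone. Therefore

$$Z_h(t)=Z'_{\Phi h}(t')\qquad(h\ne0,\ \kappa\text{ large}).\tag{1}$$

Let $Z_h^{\min}$ be the contribution of the walks of length ℓ(h). There are at most (2|E|)ⁿ walks with n steps, each has length at least n·min l_e, and their lengths form a discrete set. Hence

$$e^{\kappa\ell(h)}\,(Z_h-Z_h^{\min})\to0\tag{2}$$

together with all t-derivatives, uniformly for t − t⁰ bounded. In particular,

$$e^{\kappa\ell(h)}Z_h(t)\longrightarrow\sum_{\gamma\text{ shortest in }h}\frac1{n(\gamma)}\prod_{\text{visits }v\text{ of }\gamma}\frac{2}{\deg v}>0.\tag{3}$$

By (1) and (3), **the magnetic ground state determines ℓ**.

Finally, for every t,

$$Z_h\text{ is unchanged when the component of }h\text{ in one block changes sign.}\tag{4}$$

Indeed, in the permutation expansion of det(1−T) only cycles carry flux. Reversing the cycles in one block permutes the terms.

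## 3. Proof of Theorem 3

Pendant trees do not affect ℓ, so assume both graphs are leafless.

### 3.1 Cycles and their distances

Write h_e for the coefficient of e in h. Two non-bridge edges belong to the same *series class* S if their functionals h_e agree up to sign. Call this primitive functional ±h_S, and put

$$\|h\|=\sum_e l_e|h_e|=\sum_S l(S)\,|h_S| .$$

Adding to nh one traversal of every edge in each direction, and taking an Euler circuit, gives

$$n\|h\|\le\ell(nh)\le n\|h\|+2\,l(\Gamma).$$

So Φ preserves ‖·‖ on real homology. This norm fails to be smooth exactly on the distinct hyperplanes ker h_S, and the jumps of its derivative give the numbers l(S). Thus Φ matches the series classes, preserving l(S) and ±h_S. The same observation shows that the functions |h_S| are linearly independent.

Oriented cycles are the primitive classes of minimal support. So Φ matches cycles C ↔ C′, preserving their lengths, and it matches blocks B ↔ B′.

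If cycles C₁ and C₂ have no common edge, then

$$\ell(C_1+C_2)=l(C_1)+l(C_2)+2\,d(C_1,C_2).$$

This holds because a walk in this class covers both cycles, connects them, and uses every other edge equally often in both directions. Cycles with a common edge have distance zero in both graphs. Hence Φ preserves all distances between cycles.

### 3.2 A single block

**Lemma 3.1.** *Let B and B′ be corresponding blocks, with finite families of points (m_i) and (m_i′), called marks. Suppose d(X,Y) = d(X′,Y′) whenever each of X, Y is a cycle or a mark of B. Then there is an isometry f: B → B′ with f(m_i) = m_i′ that induces ±Φ.*

*Proof.* We use an elementary fact: a finite labelled family of points on a circle of given length is determined up to isometry by its mutual distances. This settles the case where B is a circle. Assume it is not.

**Step 1. The Tutte decomposition.** Subdivide so that corresponding series classes have the same number of edges, at least two. Any edge bijection respecting the series classes then matches the cycles as Φ does.

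We use the following theorem [T, CE; O, §8.3]. A 2-connected graph is assembled along a tree 𝒯 from graphs G_ν, one for each node ν. Each G_ν is a polygon, a dipole (at least three parallel edges), or a simple 3-connected graph. No two polygons are adjacent, and no two dipoles are adjacent. Graphs at adjacent nodes are glued along a *virtual* edge, which is then deleted. The other edges are *real*. The tree and the cycle matroids of the G_ν depend only on the cycle matroid of the graph.

So B and B′ have corresponding nodes ν ↔ ν′ and virtual edges α ↔ α′.

For a virtual edge α = uv of G_ν, let B_α be the part of B assembled from the nodes beyond α. It meets the rest of B only in u and v.

Deleting an edge from a dipole or a 3-connected graph leaves it 2-connected, and gluing preserves 2-connectedness. This has two consequences:

- If ν is a polygon, each B_α is 2-connected. It is therefore a union of cycles, and of series classes.
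- Every real edge lies in a polygon, since deleting it turns the other edges of its series class into bridges.

A cycle *crosses* ν if it lies in no single B_α. It then projects to a cycle of G_ν, and every cycle of G_ν arises in this way. Let |ν| ⊂ B be the union of the vertices and real edges of G_ν. These sets cover B.

**Step 2. Charts.** We construct homeomorphisms f_ν: |ν| → |ν′|, called *charts*, that preserve length along real edges, match the ends of corresponding virtual edges, and match the marks.

*Suppose G_ν is 3-connected.* By Whitney's theorem [O, §5.3], the edge correspondence is induced by a graph isomorphism f_ν. A point of B equals the vertex v of G_ν exactly when it lies on every crossing cycle whose projection contains v. This is because cycles of G_ν through v can avoid any given edge and any other vertex. So f_ν matches the marks.

*Suppose G_ν is a dipole.* Then |ν| consists of two points and is the intersection of the crossing cycles. So the marks in |ν| and |ν′| correspond, and coincidences among them are preserved. At least one of the two bijections is a chart. Both are charts if |ν| has no marks, and we then call ν *flexible*.

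*Suppose G_ν is a polygon.* Again |ν| is the intersection of the crossing cycles, since each B_α is 2-connected. Call the sets B_α and the marks in |ν| the *items* of ν. Distances between items are preserved.

Let O be a shortest crossing cycle. Then O′ is also a shortest crossing cycle. The cycle O passes through each item X = B_α along a shortest path I_X of B_α between the ends of α. This path is a union of series classes, so it has the same length as I_{X′}. For a mark put I_X = X.

The distance between distinct items X and Y is the distance along O between I_X and I_Y. So the midpoints of these arcs are at distance

$$d(X,Y)+\tfrac12\,l(I_X)+\tfrac12\,l(I_Y)$$

along O. By the elementary fact, some isometry O → O′ matches the midpoints, and hence the arcs. It restricts to a chart. If all midpoints lie in one antipodal pair, composing with the reflection fixing that pair gives a second chart. We then call ν *flexible*.

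All nodes that are not flexible are called *rigid*.

**Step 3. Signs.** Let h(α;u,v) be the net flow of a class h through B_α from u to v. This is a primitive functional. Its kernel is spanned by the cycles that lie in B_α or have no edge in B_α. So every chart satisfies

$$(\Phi h)(\alpha';f_\nu u,f_\nu v)=\varepsilon\,h(\alpha;u,v),\qquad\varepsilon=\pm1 .$$

The sign does not depend on α. Indeed, any two virtual edges of G_ν are used by a common crossing cycle, and the chart either preserves or reverses the orientation of its projection.

Flexible nodes have charts of both signs. Charts at adjacent nodes agree on their two common vertices exactly when their signs agree. If all charts can be given one sign ε, they glue to an isometry that matches the marks. It induces εΦ, because the coefficient of a class on a real edge is its flow through a virtual edge of the same polygon.

It remains to show that all rigid nodes have the same sign.

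**Step 4. Pointers.** Let ν be rigid, and let α be a virtual edge of G_ν. We claim that the ends of α can be named u, v, and a cycle, mark or item X on the ν-side of α can be chosen, so that

$$d(X,u)<d(X,v),\qquad d(X,u)=d(X',f_\nu u)<d(X',f_\nu v).$$

We call X a *pointer* and say that it *prefers* u.

For a 3-connected node, take a crossing cycle through u that avoids v. For a dipole, take a mark in |ν|. For a polygon, take an item whose midpoint is neither equal nor antipodal to that of B_α. The two gaps between its arc and the arc of B_α have different lengths, and we let u be the end of α at the shorter gap.

**Step 5. Comparing signs.** It suffices to treat a path ν₀,…,ν_n in 𝒯 with rigid ends and flexible interior nodes. Let {u_i,v_i} be the ends of the virtual edge between ν_{i−1} and ν_i.

If an interior node ν_i is a dipole, its two pairs coincide, and we put r_i = 0. If it is a polygon, it consists of two virtual edges joined by two real arcs of equal length r_i. In either case the pairs can be named successively so that

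$$d(u_i,u_{i+1})=d(v_i,v_{i+1})=r_i<\min\{d(u_i,v_{i+1}),\,d(v_i,u_{i+1})\}.$$

Take pointers X at ν₀ and Y at ν_n, for the virtual edges on this path. Every path from X to Y meets the pairs in order. Therefore

$$d(X,Y)\ \ge\ d(X,\{u_1,v_1\})+\sum_{i=1}^{n-1}r_i+d(Y,\{u_n,v_n\}),\tag{5}$$

with equality exactly when X and Y prefer the same letter.

At the interior nodes choose charts with the sign of ν₀. Use the charts at ν₀,…,ν_{n−1} to name the pairs in B′. Each side of (5) has the same value in B′ as in B, and X′ prefers the same letter as X. If ν_n had the opposite sign, Y′ and Y would prefer different letters. Equality in (5) would then hold in exactly one of B and B′, which is a contradiction. ∎

### 3.3 Assembling the blocks

For distinct blocks B and B₁, every path from B₁ to B first meets B at the same point p_B(B₁). Take these points as the marks of B. For a cycle C ⊂ B and blocks B₁, B₂ ≠ B,

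$$d(p_B(B_1),C)=d(B_1,C)-d(B_1,B),$$

$$d(p_B(B_1),p_B(B_2))=\max\{0,\ d(B_1,B_2)-d(B_1,B)-d(B_2,B)\}.$$

The right sides are preserved by Φ. So Lemma 3.1 gives isometries B → B′ that match these marks. For x ∈ B and y ∈ B₁,

$$d(x,y)=d(x,p_B(B_1))+d(B,B_1)+d(p_{B_1}(B),y).$$

Hence these isometries combine to a distance-preserving bijection U → U′ between the unions of the blocks.

Since Γ is leafless, the closure of each component of Γ∖U is a tree whose leaves are exactly its points in U. Two points of U are leaves of the same such tree exactly when no third point of U lies metrically between them. The leaf sets are the maximal sets of two or more points that are pairwise related in this way, because no cycle contains a bridge. So the leaf sets correspond.

A finite metric tree is determined by the distances between its leaves [R, §2]. The map therefore extends to an isometry Γ → Γ′. This proves Theorem 3. ∎

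## 4. Theorem 1 and its consequences

*Proof of Theorem 1.* By Section 2, Φ preserves ℓ. Theorem 3 gives the isometry of cores.

Suppose Γ is leafless. Identify it with the core of Γ′, and use the same vertices on both. By (1) and (4), the limits (3) agree for every h ≠ 0. Both limits are sums over the same walks. Degrees in Γ′ are at least those in Γ, and are strictly larger wherever a tree is attached.

Every point of Γ lies on a shortest walk of some nonzero class: take a cycle through it, or the sum of two cycles that it separates. So no tree is attached. ∎

**Sharpness.** Let T₁ consist of three segments of length 3 joined at a root. Let T₂ consist of one unit segment and two stars with four unit edges, each attached to the root by a leaf. Put λ = k² and τ = tan k. The two trees have the same Dirichlet-to-Neumann function at the root, because

$$3k\tan3k=k\Big(\tau+2\cdot\frac{4\tau}{1-3\tau^2}\Big).$$

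Choose distinct points x, y on any leafless graph. Form one graph by attaching T₁, T₁ at x and T₂ at y. Form another by attaching T₁, T₂ at x and T₁ at y. These are not isometric.

Eliminate the tree vertices in (F2) by a Schur complement. Each tree changes a_v at its root by its Dirichlet-to-Neumann function, and contributes a factor depending only on the tree. So the two graphs have the same Bloch spectrum.

The next corollary moves the genericity assumption of [GS] from the unknown lengths to fluxes chosen by the observer.

**Corollary 4.1 (one spectrum suffices).** *Fix algebraically independent numbers ζ₁,…,ζ_g of modulus one. Take two leafless graphs with q = 0, each with holonomies ζ_j along a basis of its integral homology. If the two operators are isospectral, the graphs are isometric.*

*Proof.* The secular function det(1 − S·diag(z_b e^{ikl_b})) has a rational scattering matrix S. Its nonzero zeros are the square roots of the positive eigenvalues, with multiplicity [KS, BK]. It is a finite sum Σ p_L(z)e^{ikL}, where the p_L are Laurent polynomials over ℚ in the holonomies, and it tends to 1 as k → i∞.

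By Hadamard's theorem, the spectrum determines this function, and hence each p_L(ζ). Algebraic independence then determines each p_L, and so λ₁(θ) for small θ. Apply Theorem 1. ∎

**Corollary 4.2.** *A finite connected multigraph of minimum degree at least 2 is determined up to isomorphism by its Artin–Ihara L-functions L(u,χ), as χ ranges over the character group of H₁. It is also determined by the spectra of its χ-twisted adjacency matrices A_χ.*

*Proof.* Give the edges unit length. For h ≠ 0, ℓ(h) is the least n for which χ(h) occurs in the Fourier expansion of tr A_χⁿ. The same holds for the coefficient of uⁿ in log L(u,χ), since shortest walks do not backtrack. Apply Theorem 3. ∎

For comparison, the Riemann–Roch L-functions of Labib and Lei [LL] recover the Laplacian lattice of a bridgeless graph, which need not determine the graph.

## 5. A complete set of invariants

From now on the graphs are leafless, g ≥ 2, and the vertices are the points of degree at least 3.

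**Theorem 4.** *(Γ,q) and (Γ′,q′) have the same magnetic ground state if and only if some isometry f: Γ → Γ′ satisfies w′_{f(e)} = w_e for every edge e.*

*Proof.* Suppose such an isometry exists. The w_e determine det(1−T) for very negative λ, and hence the meromorphic function D/∏a_v. At λ = λ₁(0) and θ = 0, the equation Mψ = 0 gives a_v > 0. So for small θ, all a_v and s_e are positive on (−∞,λ₁(θ)]. Thus λ₁(θ) is the least real zero of D/∏a_v, and the ground states agree.

Conversely, suppose the ground states agree. By Theorem 1, (1) and (4), we may assume that Γ′ = Γ and Z_h(t) = Z_h(t′) for h ≠ 0. Both t and t′ equal t⁰ + o(1). We show that for large κ they agree exactly, up to a symmetry.

**Step 1. Symmetries and coordinates.** Decompose each block as in Section 3, with the marks p_B(B₁). Regard a circle block as a single polygon without virtual edges. Each non-bridge edge of Γ lies in |ν| for a polygon ν. A flexible polygon contains either one edge, or two edges of equal length, which we call *twins*.

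Call a block B *symmetric* if all its nodes are flexible. The reflections of its nodes then glue to an involution of B that fixes the marks and acts as −1 on homology. Extend it by the identity to Γ. It exchanges the twins of B and maps every other edge to itself. Let Σ be the group generated by these involutions. It fixes t⁰, and by (4) it preserves each function Z_h.

For each symmetric block B, let η_B be the vector of differences t_e − t_{e*} over its twin pairs {e,e*}. Let y consist of the sums t_e + t_{e*} for these pairs, together with all the remaining t_e. In these coordinates Σ changes the signs of the vectors η_B independently. Put

$$\rho=|y-y'|+\sum_B|\eta_B-\eta'_B|\,|\eta_B+\eta'_B| .$$

Call a function F *controlled* if |F(t) − F(t′)| ≤ o(1)·ρ as κ → ∞. Linear combinations of controlled functions are controlled.

We will show that y and all entries of each η_B⊗η_B are controlled. In the Euclidean norm,

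$$|\eta\otimes\eta-\eta'\otimes\eta'|\ \ge\ 2^{-1/2}\,|\eta-\eta'|\,|\eta+\eta'| .$$

So this will give ρ ≤ o(1)·ρ.

**Step 2. Basic controlled functions.** Put $R=\log(Z_h/Z_h^{\min})$. It is Σ-invariant. The function $e^{\kappa\ell(h)}Z_h^{\min}$ is a fixed positive smooth function of t − t⁰. So by (2), R tends to 0 in C² on the product of unit balls about t⁰ in the variables y and η_B.

An even function F has ∇F(0) = 0, and therefore

$$|F(\eta)-F(\eta')|\le\|F\|_{C^2}\max(|\eta|,|\eta'|)\min_\pm|\eta\pm\eta'|\le\|F\|_{C^2}\,|\eta-\eta'|\,|\eta+\eta'| .$$

Changing one group of variables at a time shows that R is controlled. Since Z_h(t) = Z_h(t′), the function $\log Z_h^{\min}$ is controlled.

Taking h to be a cycle C shows that t(C) is controlled. Every class is a sum of cycles without cancellation, so Σ_S t(S)|h_S| is controlled for every h. The |h_S| are linearly independent, so **t(S) is controlled for every series class S**.

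Now take h = C₁ + C₂ for disjoint cycles. Up to starting point, there is exactly one shortest walk for each shortest path P from C₁ to C₂. Hence

$$\log\sum_Pe^{2t(P)}\quad\text{is controlled.}\tag{6}$$

The logarithm of a sum of exponentials is Lipschitz in the exponents, so we obtain the following rule.

(∗) *If the forms t(P) in (6) differ by controlled forms, each of them is controlled.*

**Step 3. Bridges.** Take two leaves of one of the trees of Section 3.3, and a cycle through each. By (∗), the sum of t_e along the arc between the leaves is controlled. Inner vertices of the tree have degree at least 3, so these sums span all its t_e. Thus t_e is controlled for every bridge.

**Step 4. Rigid polygons.** We represent items and marks by cycles. Represent an item B_α by a cycle in B_α through both ends of α. For a mark m of B, take a block B₁ nearest to m among those with p_B(B₁) = m. Represent m by a cycle of B₁ through p_{B₁}(B). The shortest path from this cycle to m consists of bridges.

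Let ν be a rigid polygon. Its edges form a union of series classes, so the sum of their t_e is controlled.

Take two items whose midpoints are not antipodal. Every shortest path between their representatives consists of bridges, whole series classes inside the items it crosses, and the edges of |ν| on the shorter arc of O between the midpoints. If there are such edges, the representatives are disjoint, and by (∗) the sum of t_e over these edges is controlled. The sum over the other arc is then controlled too.

For antipodal midpoints, the same conclusion follows by passing through a third item off their axis. Each edge of |ν| is the only edge on some such arc, or the only edge of |ν|. So each of its t_e is controlled.

**Step 5. Twins in a block that is not symmetric.** In a flexible polygon, t_e for a single edge is controlled, and so is the sum for a twin pair. To separate the twins we use induction on the distance in 𝒯 to a rigid node.

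Let ν_n be a polygon with twins, and let ν₀,…,ν_n be the path from a nearest rigid node. Use the notation of (5), and let X be a pointer at ν₀ preferring u₁. Let Y be an item of ν_n opposite to the one containing ν₀. Replace X, unless it is already a cycle, and Y by their representatives.

By the inequalities leading to (5), every shortest path from X to Y passes through u₁,…,u_n and then along the twin of ν_n at u_n. Its other parts are bridges, whole series classes, edges of a rigid polygon, and twins covered by the induction. By (∗), the twin at u_n is controlled, and hence so is its partner.

Steps 2–5 show that y is controlled.

**Step 6. Symmetric blocks.** Take two polygons with twins in a symmetric block, possibly equal. Number the twin pairs on the path between them in 𝒯 as 1,…,r. Choose the signs of the corresponding coordinates η₁,…,η_r according to the letters u and v.

The representatives of the two outermost items are joined by exactly two shortest paths P_u and P_v, one for each letter. The sum t(P_u) + t(P_v) is controlled. The difference is ξ_{1r}, where ξ_{ij} = η_i + … + η_j. By (6), log cosh ξ_{1r} is controlled.

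At both t and t′ we have ξ_{1r} → 0, and near zero ξ² is a smooth function of log cosh ξ. So ξ_{1r}² is controlled, and likewise every ξ_{ij}². In particular each η_i² is controlled. For r ≥ 2, so is

$$2\eta_1\eta_r=\xi_{1r}^2-\xi_{2r}^2-\xi_{1,r-1}^2+\xi_{2,r-1}^2 ,$$

where an empty sum is zero. Thus all entries of η_B⊗η_B are controlled.

**Conclusion.** We obtain ρ = 0 for all large κ. So for each large κ there is σ ∈ Σ with t′ = σt. One σ occurs for uncountably many κ. By the identity theorem, w′_{σ(e)} = w_e as meromorphic functions. ∎

## 6. Recovering the potential

On a loopless graph, call q *non-resonant* if the following conditions hold.

**(N1)** The functions s_e (e ∈ E) and a_v (v ∈ V) have pairwise disjoint zero sets.

**(N2)** If s_e(λ) = 0, then w_f(λ) ≠ 1 for every edge f having no vertex in common with e.

We use a consequence of Hadamard's factorization theorem.

**(H)** An entire function of order at most 1/2, whose zeros are real and bounded below, and which tends to 1 as λ → −∞, is identically 1.

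Indeed, if it had a zero, its canonical product would be unbounded along the negative axis.

### Proof of Theorem 2(a): uniqueness

By Theorems 1 and 4, we may assume that Γ′ = Γ and w′_e = w_e for all e. Nothing is assumed about q′.

Fix λ₀ ∈ ℝ. Let δ_e ∈ {0,1} be the order of s_e at λ₀, and let o_v ∈ {−1,0,1} be the order of a_v. By (F1), o_v = −1 exactly when some edge at v has δ_e = 1. The same holds with primes. For every edge e = uv,

$$2\delta_e+o_u+o_v=2\delta'_e+o'_u+o'_v.\tag{7}$$

So o_v − o′_v has the same parity at all vertices. Call λ₀ *even* or *odd* accordingly.

By (N1), one of the following holds:

1. δ = 0 and o = 0.
2. δ = 0, and o equals 1 at one vertex v and 0 elsewhere.
3. δ equals 1 on just one edge e = uv, and o equals −1 at u and v and 0 elsewhere.

In case 3, since |V| ≥ 3, we can name the ends so that u has a neighbour x ∉ {u,v}.

*At an even point, o′ = o and δ′ = δ.* Here o and o′ have the same support, which settles case 1. In case 2, o′_v = −1 would force a second vertex with o′ = −1, as there are no loops. In case 3, o′_x = 0, so an edge ux has δ′ = 0, and (7) gives o′_u = −1. Some edge at u then has δ′ = 1, and its other end must be v. So o′ = o in each case, and (7) gives δ′ = δ.

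*At an odd point*, o and o′ have complementary supports. In case 3 we have o′_u = 0, so an edge ux has δ′ = 0, and (7) gives o′_x = −1. Hence some edge has δ′ = 1.

It follows that Σδ′_e ≥ Σδ_e at every λ₀. So ∏(s′_e/s_e) is entire, and by (F1) and (H) it equals 1. Therefore Σδ′_e = Σδ_e everywhere.

Suppose λ₀ is odd and in case 3. Exactly one edge f has δ′_f = 1. It is disjoint from e, because o′_u = o′_v = 0. Only f contributes poles to a′ at its ends, so $w'_f(\lambda_0)=c'_bc'_{\bar b}=1$, where b is an orientation of f. This contradicts (N2).

At any remaining odd point δ′ = 0. So o′ = 1 wherever o = 0, and (7) fails on any edge with o = 0 at both ends. We must therefore be in case 2, with v incident to every edge.

Since |V| ≥ 3, some vertex x is not incident to every edge. For this x, we have o′_x = o_x at even points and o′_x > o_x at odd points. So a′_x/a_x is entire, and by (H) it equals 1. Hence there are no odd points.

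Now (H) gives s′_e = s_e and a′_v = a_v for all e and v. Let b be an orientation of e starting at u, and let μ be a zero of s_e. By (N1), the residue of a_u at μ is c_b(μ)/∂_λs_e(μ), and likewise with primes. So q and q′ have the same data (μ_n), (k_n) on each edge. By (F3), q′ = q. ∎

### Proof of Theorem 2(a): genericity

Adding a constant β_e to q on e replaces λ by τ_e = λ − β_e in s_e and c_b. Regard s_e, a_v and w_f as functions of τ ∈ ℝ^E.

At a zero of s_e, its gradient has support {e}. At a zero of a_v, its gradient has as support the set of edges at v, by the Herglotz property. These supports are pairwise distinct, because Γ is connected and loopless, has degrees at least 3, and has at least three vertices. So a failure of (N1) places τ on a submanifold of codimension 2.

For f disjoint from e, w_f is a nonconstant meromorphic function independent of τ_e. So any further failure of (N2) places τ in a countable union of submanifolds of codimension at least 2.

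Since β = λ(1,…,1) − τ, the resonant β form a null set. In particular, non-resonant potentials are dense.

The resonant pairs (q,λ) form a finite union of locally closed subsets of L²(Γ)×ℝ. Because ℝ is σ-compact, their projection to L²(Γ) is an F_σ. ∎

### Proof of Theorem 2(b)

By (F3), for a residual set of q, distinct edges have disjoint Dirichlet spectra and the sequence (n²k_n) is unbounded on every edge. Fix such a q. The isometry group of Γ is finite, so it suffices to find infinitely many Bloch isospectral potentials.

*Suppose Γ has a loop at v.* This obstruction is the one familiar from Hill's equation and from [K1]. Using (F3), change the sign of one nonzero k_n on the loop, keeping all other data. This exchanges the residues of $c_b/s_e$ and $c_{\bar b}/s_e$ at μ_n. So s_e and a_v are unchanged, and by (F2) so is the Bloch spectrum. There are infinitely many choices of n.

*Otherwise Γ consists of parallel edges between two vertices u and v.* Then D depends on a_u and a_v only through their product. These two functions have the same poles, and each has exactly one zero in every complementary interval.

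Orient all edges from u to v. At the n-th Dirichlet eigenvalue of an edge, a_u/a_v equals exp(2k_n). If the zeros of a_u and a_v agreed in all but finitely many intervals, this ratio would be a rational function tending to 1. That would give k_n = O(n⁻²), contrary to our choice of q.

So in infinitely many intervals the zeros λ_u of a_u and λ_v of a_v differ. For such an interval put

$$\phi(\lambda)=\frac{\lambda-\lambda_v}{\lambda-\lambda_u}.$$

On every edge, φ(μ_n) is positive and equals 1 + O(n⁻²). By (F3) there is a potential q′ with the same μ_n and with k′_n = k_n + log φ(μ_n) on every edge.

The functions φa_u and a_v/φ have interlacing zeros and poles, so they are again negatives of Herglotz functions. They have the same poles, residues and asymptotics as a′_u and a′_v respectively. Hence a′_u = φa_u and a′_v = a_v/φ. The product is unchanged, and by (F2) so is the Bloch spectrum. Different intervals give different potentials. ∎
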